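\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[top=3.5cm,bottom=3cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage{titlesec}
\titleformat{\section}{\normalfont\scshape}{\thesection}{1em}{}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Sn}{\mathbb{S}^{n-1}}
\newcommand{\sym}{\diamondsuit}
\newcommand{\eps}{\varepsilon}

\title{Stability of symmetrization processes\\ via large parallel bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
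\maketitle

\begin{abstract}
A theorem of Ulivelli states that the members of a family of symmetrizations, among them those of Steiner and Minkowski, converge along exactly the same sequences of subspaces, also after correction by prescribed isometries. We obtain it from one Cauchy estimate. The reason is that, once a large ball is added to the initial set, every process in the family stays close to the Minkowski process for all time.
\end{abstract}

\section{Introduction}

Many inequalities of convex geometry are proved by symmetrizing a set repeatedly and passing to the limit; see \cite{Sch}, Chapter 10. This leads one to ask which sequences of subspaces produce a limit, and whether the answer depends on the symmetrization in use.

For Steiner symmetrization, Mani-Levitska \cite{ML} proved almost sure convergence along random hyperplanes, and Klain \cite{Kl} proved convergence along hyperplanes taken from a finite set. Bianchi, Burchard, Gronchi and Vol\v{c}i\v{c} \cite{BBGV} studied processes which have no limit but acquire one after suitable rotations, a behavior they called \textit{convergence in shape}. Coupier and Davydov \cite{CD} showed that Steiner and Minkowski symmetrization have the same universal sequences, that is, sequences all of whose tails round every convex body.

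Bianchi, Gardner and Gronchi \cite{BGG1,BGG2} placed these questions in an axiomatic setting, which we adopt. Let $\K^n$, $n\geq2$, be the family of nonempty compact convex subsets of $\R^n$ with the Hausdorff metric. A \textit{symmetrization} $\sym$ assigns to each subspace $H$ a map $\sym_H$ from $\K^n$ to the $H$-symmetric members of $\K^n$. The family $\F$, defined in Section 2, consists of the monotone symmetrizations that fix $H$-symmetric sets and undo their translations orthogonal to $H$.

\begin{definition}
A sequence of subspaces $(H_m)$ is \textit{stable} for $\sym$ if $\sym_{H_m}\dots\sym_{H_k}K$ converges as $m\to\infty$, for all $k\geq1$ and $K\in\K^n$.
\end{definition}

The following is Theorem 1.4 of \cite{U1}.

\begin{theorem}[Ulivelli]\label{stable}
A sequence of subspaces that is stable for one member of $\F$ is stable for all of them. In particular, Steiner and Minkowski symmetrization have the same stable sequences of hyperplanes.
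\end{theorem}

It is a special case of the main result of \cite{U1} (Theorem 3.4 there, Theorem \ref{main} below), in which the symmetrals are corrected by a given sequence of isometries. Our purpose is to give a simpler proof of that result.

The proof in \cite{U1} consists of two arguments by contradiction, each comparing a pair of subsequential limits. The first passes from a given symmetrization to that of Minkowski, using the symmetric difference metric. The second passes from Minkowski symmetrization to any other, using the mean width of the convex hull of the two limits. We replace both by one direct estimate in the $L^1$ distance of support functions. In this distance, a process in $\F$ never moves further from the Minkowski process than the deficit of the initial body in Urysohn's inequality. By Steiner's formula, the deficit of the parallel body $K+rB^n$ tends to zero as $r\to\infty$. Since Minkowski symmetrization commutes with adding a ball, we may take $r$ as large as we please. No limit sets have to be compared, and sets with empty interior need no attention.

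Several ingredients come from earlier work. Restarting a process at a late index and comparing it with the Minkowski process is the method of \cite{CD} and \cite{U1}. A ball is also added in \cite{U1}, with a fixed radius, to make volumes positive. Recovering mean width from volume by means of a large ball is classical, and related large-radius limits are linked to Minkowski symmetrization by Paouris and Pivovarov \cite{PP}. The new step here is the use of this limit to approximate a whole process, uniformly in the number of steps. Recently Ulivelli \cite{U2} used the $L^2$ distance of support functions to prove that every sequence of subspaces admits \textit{some} rotations making all these processes converge. Theorem \ref{main} concerns \textit{prescribed} isometries, such as the identity, and we do not use \cite{U2}.

Section 2 fixes the notation and lists the textbook facts we need. Section 3 contains the whole proof, followed by the corresponding result for weakly universal sequences. In Section 4 the same estimate is used to transfer counterexamples.

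\section{Preliminaries}

Subspaces are linear, of any dimension between $1$ and $n-1$, and the dimension may vary along a sequence. The reflection $R_H$ is the identity on $H$ and minus the identity on $H^\perp$, and $C$ is $H$-symmetric if $R_HC=C$. A symmetrization $\sym$ belongs to $\F$ if the following hold for every $H$.
\begin{enumerate}
\item (Monotonicity) If $K\subseteq L$, then $\sym_HK\subseteq\sym_HL$.
\item (Invariance) If $C\in\K^n$ is $H$-symmetric and $y\in H^\perp$, then $\sym_H(C+y)=C$.
\end{enumerate}
Property 2 combines the two invariance properties required in \cite{U1}, one of which is the case $y=0$.

We write $B^n$ for the unit ball, $\lambda_n$ for volume, $\sigma$ for the uniform probability measure on $\Sn$, and $h_K(u)=\max_{x\in K}x\cdot u$ for the support function. The \textit{mean radius} (half the mean width) and the \textit{volume radius} of $K\in\K^n$ are
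\[
w(K)=\int_{\Sn}h_K\,d\sigma,\qquad v(K)=\left(\frac{\lambda_n(K)}{\lambda_n(B^n)}\right)^{1/n}.
\]
Note that $w(K+rB^n)=w(K)+r$ for $r\geq0$.

\paragraph{Minkowski Symmetrization} It is given by $M_HK=\frac12(K+R_HK)$. Clearly $M\in\F$, and
\begin{equation}\label{mink}
w(M_HK)=w(K),\qquad M_H(K+rB^n)=M_HK+rB^n.
\end{equation}

\paragraph{Fiber Symmetrization} For $x\in H$ let $K^x=\{p\in H^\perp: x+p\in K\}$. The fiber symmetral is
\[
F_HK=\left\{x+\tfrac12(p-q): x\in H,\ p,q\in K^x\right\}.
\]
It is a linear image of a compact convex set of triples $(x,p,q)$, so it lies in $\K^n$, and properties 1 and 2 are immediate. Thus $F\in\F$. When $H$ is a hyperplane, $F_HK$ is the Steiner symmetral.

\paragraph{Classical Inequalities} The following three facts are in \cite{Sch}, Chapters 4, 5 and 7. The Brunn--Minkowski inequality gives $\lambda_i(\frac12(C-C))\geq\lambda_i(C)$ for $C\in\K^i$. Urysohn's inequality states that $v(K)\leq w(K)$ for $K\in\K^n$. Steiner's formula states that $v(K+rB^n)^n$ is a polynomial in $r\geq 0$ with leading terms $r^n+n\,w(K)\,r^{n-1}$. Taking $n$-th roots gives $v(K+rB^n)=r+w(K)+O(1/r)$, hence
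\begin{equation}\label{deficit}
w(K+rB^n)-v(K+rB^n)\to0\qquad\text{as }r\to\infty.
\end{equation}

\paragraph{The $L^1$ Distance} We use the metric $d(K,L)=\int_{\Sn}|h_K-h_L|\,d\sigma$ on $\K^n$. It does not exceed the Hausdorff distance. It is unchanged if the same isometry is applied, or the same ball is added, to both sets. Moreover
\begin{equation}\label{nested}
d(K,L)=w(L)-w(K)\qquad\text{whenever }K\subseteq L.
\end{equation}
A sequence in $\K^n$ converges if and only if it is $d$-Cauchy. This is well known (see \cite{Vi}), and we recall the reason for the nontrivial direction. For $x\in K$ we have $d(K,\{0\})\geq\int_{\Sn}\max\{x\cdot u,0\}\,d\sigma(u)=c_n|x|$ with $c_n>0$, so the sets of a $d$-Cauchy sequence lie in a fixed ball. Any two of its Hausdorff cluster points are at $d$-distance zero, so the sequence converges by Blaschke's selection theorem.

\section{Equivalence of Shape-Stable Processes}

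The axioms enter only through the next lemma. It follows from Corollary 7.3 of \cite{BGG1}. We include a proof, based on the idea of that paper of testing $\sym_H$ on translates of symmetric sets.

\begin{lemma}\label{basic}
If $\sym\in\F$ and $K\in\K^n$, then $\sym_HK\subseteq M_HK$ and $v(\sym_HK)\geq v(K)$.
\end{lemma}

\begin{proof}
Fix $u\in\Sn$ and choose $y\in H^\perp$ with $2y\cdot u=h_K(R_Hu)-h_K(u)$, taking $y=0$ if $u\in H$. Then $K+y$ and $R_H(K+y)$ both have support value $h_{M_HK}(u)$ at $u$, and so does the convex hull $C$ of their union. Since $C$ is $H$-symmetric and $K\subseteq C-y$, we get $\sym_HK\subseteq C$. Hence $h_{\sym_HK}(u)\leq h_{M_HK}(u)$, which proves the inclusion.

Next let $x\in H$ and $p,q\in K^x$. The segment $[x+p,x+q]\subseteq K$ is the translate by $\frac12(p+q)\in H^\perp$ of the $H$-symmetric segment with endpoints $x\pm\frac12(p-q)$. The latter segment therefore lies in $\sym_HK$. Thus $(\sym_HK)^x\supseteq\frac12(K^x-K^x)$, and the Brunn--Minkowski inequality in $H^\perp$ and Fubini's theorem give $\lambda_n(\sym_HK)\geq\lambda_n(K)$.
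\end{proof}

\begin{definition}[Shape-stability]
Let $(\A_m)$ be isometries of $\R^n$. A sequence of subspaces $(H_m)$ is \textit{shape-stable for $\sym$ with isometries $(\A_m)$} if $\A_m\sym_{H_m}\dots\sym_{H_k}K$ converges as $m\to\infty$, for all $k\geq1$ and $K\in\K^n$.
\end{definition}

\begin{theorem}[Ulivelli]\label{main}
Let $\sym,\spadesuit\in\F$. If $(H_m)$ is shape-stable for $\sym$ with isometries $(\A_m)$, then it is shape-stable for $\spadesuit$ with the same isometries.

In particular, shape-stability for any member of $\F$ is equivalent to shape-stability for fiber or Minkowski symmetrization and, in the case of hyperplanes, for Steiner symmetrization.
\end{theorem}

\begin{proof}
Fix $k\geq1$, $K\in\K^n$ and $\eps>0$, and put $K_m=\spadesuit_{H_m}\dots\spadesuit_{H_k}K$. By Lemma \ref{basic} and \eqref{mink}, the nonnegative sequence $w(K_m)$ is nonincreasing. Choose $j\geq k$ such that $w(K_j)-w(K_m)\leq\eps$ for all $m>j$. Then, by \eqref{deficit}, choose $r>0$ such that $Q=K_j+rB^n$ satisfies $w(Q)-v(Q)\leq\eps$. For $m>j$ set
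\[
J_m=\sym_{H_m}\dots\sym_{H_{j+1}}Q,\qquad N_m=M_{H_m}\dots M_{H_{j+1}}Q.
\]
By \eqref{mink} we have $w(N_m)=w(Q)$ and $N_m=M_{H_m}\dots M_{H_{j+1}}K_j+rB^n$. By Lemma \ref{basic} and the monotonicity of $M$, the set $N_m$ contains both $K_m+rB^n$ and $J_m$, and $v(J_m)\geq v(Q)$. Hence \eqref{nested} and Urysohn's inequality $w(J_m)\geq v(J_m)$ give
\begin{align}
d(K_m+rB^n,N_m)&=w(K_j)-w(K_m)\leq\eps,\label{first}\\
d(J_m,N_m)&=w(Q)-w(J_m)\leq w(Q)-v(Q)\leq\eps.\label{second}
\end{align}
So $d(\A_mK_m+rB^n,\A_mJ_m)\leq2\eps$, and for $l,m>j$
\[
d(\A_lK_l,\A_mK_m)=d(\A_lK_l+rB^n,\A_mK_m+rB^n)\leq4\eps+d(\A_lJ_l,\A_mJ_m).
\]
The last term tends to zero as $l,m\to\infty$, because $(\A_mJ_m)$ converges by hypothesis. As $\eps$ was arbitrary, $(\A_mK_m)$ is $d$-Cauchy and therefore converges.

The second assertion follows because $F,M\in\F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stable}]
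Take every $\A_m$ to be the identity in Theorem \ref{main}.
\end{proof}

The proof of Theorem \ref{main} uses the hypothesis only for sets with nonempty interior, and it uses nothing about $\spadesuit$ except $K_m\subseteq M_{H_m}K_{m-1}$. The symmetrization may therefore change at every step, as in \cite{U2}, Section 4.

The same estimates show when the limits are balls. Call $(H_m)$ \textit{weakly universal} for $\sym$ if $\sym_{H_m}\dots\sym_{H_k}K$ converges to a ball for every $k$ and every $K\in\K^n$ with nonempty interior. We recover Theorem 3.5 of \cite{U1}.

\begin{corollary}
All members of $\F$ have the same weakly universal sequences.
\end{corollary}

\begin{proof}
Let $(H_m)$ be weakly universal for $\sym$, and run the proof of Theorem \ref{main} with every $\A_m$ the identity. Then $(K_m)$ converges to some $L$, and $(J_m)$ converges to a ball $J$ with $d(L+rB^n,J)\leq2\eps$. Thus $h_L$ lies in the $L^1$ closure of the space of functions $u\mapsto c+z\cdot u$, with $c\in\R$ and $z\in\R^n$. This space is finite-dimensional, hence closed. So $L$ is a ball, and its radius is at least $v(K)$ by Lemma \ref{basic}. If limit balls are required to be centered at the origin, the same argument applies with $z=0$.
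\end{proof}

\section{Transfer of counterexamples}

Estimate \eqref{second} holds for every initial set $Q$ and every starting index, with the same bound $w(Q)-v(Q)$ for all of $\F$. One divergent Minkowski process therefore yields a body that is a counterexample for the whole family at once.

\begin{corollary}\label{transfer}
Let $K\in\K^n$ be such that $K_m=M_{H_m}\dots M_{H_1}K$ does not converge. Then there is $r_0$ such that $J_m=\sym_{H_m}\dots\sym_{H_1}(K+rB^n)$ does not converge for any $r\geq r_0$ and any $\sym\in\F$.
\end{corollary}

\begin{proof}
The number $\eta=\limsup_{l,m\to\infty}d(K_l,K_m)$ is positive. By \eqref{deficit} and \eqref{second} with $Q=K+rB^n$, there is $r_0$ such that $d(J_m,K_m+rB^n)\leq\eta/3$ for all $m$, all $r\geq r_0$ and all $\sym\in\F$. Hence $\limsup_{l,m\to\infty}d(J_l,J_m)\geq\eta/3$.
\end{proof}

\begin{example}
We use the slowly turning lines of \cite{BBGV}, Example 2.1, which are also treated for the family $\F$ in \cite{U1}, Section 4. Let $\alpha_m=1/(m+1)$, and let $H_m\subset\R^2$ be the line at angle $\beta_m=\alpha_1+\dots+\alpha_m$ from $e_1$. The continuous functional
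\[
c(K)=\int_0^{2\pi}h_K(\cos\theta,\sin\theta)\,e^{2i\theta}\,d\theta
\]
satisfies $c(M_{H_m}K)=e^{2i\beta_m}\operatorname{Re}\bigl(e^{-2i\beta_m}c(K)\bigr)$. For the segment $K=[-e_1,e_1]$ we have $c(K)=4/3$, so
\[
c(M_{H_m}\dots M_{H_1}K)=\frac43\,e^{2i\beta_m}\prod_{j=1}^m\cos2\alpha_j.
\]
The product has a positive limit, while $e^{2i\beta_m}$ is dense in the unit circle. Thus the Minkowski process diverges. By Corollary \ref{transfer}, for large $r$ every process in $\F$ along $(H_m)$ starting from $[-e_1,e_1]+rB^2$ diverges too.
\end{example}

\end{document}
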